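\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bc}{bc}

\begin{document}

\title[Depth comparison for powers of edge ideals]{A short proof of the depth comparison for powers of edge ideals of unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muta and Terai proved that $\depth S/I(G)^{(k)}\geq\depth S/I(G)^{k}$ for all $k\geq1$ when each component of $G$ is unicyclic or bipartite. We give a short proof that needs only Takayama's formula and K\H{o}nig's theorem. Its main step is to filter one simplicial complex in two ways. It uses neither Eliahou--Kervaire splittings nor the depth formulas for powers of sums of ideals.
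\end{abstract}

\subjclass[2020]{Primary: 13F55, 13C15; Secondary: 13D45, 05E40}
\keywords{Edge ideals, depth, symbolic powers, ordinary powers, local cohomology.}

\maketitle

\section{Introduction}

A squarefree monomial ideal has two natural sequences of powers, and one would like to know how their depths are related. Let $G$ be a finite simple graph on a vertex set $V$, let $S=K[x_v: v\in V]$ be a polynomial ring over a field $K$, and let $I(G)=(x_ux_v:\{u,v\}\in E(G))$ be the {\it edge ideal} of $G$. Its $k$-th {\it symbolic power} is
$$I(G)^{(k)}=\bigcap_{C}(x_v: v\in C)^k,$$
where $C$ runs over the minimal vertex covers of $G$.

By a theorem of Simis, Vasconcelos, and Villarreal \cite[Theorem 5.9]{svv}, the ordinary and symbolic powers all agree exactly when $G$ is bipartite. Muta \cite{m} posed the following conjecture and settled the cases $k=2,3$.

\begin{conj}[{\cite[Conjecture 1.6]{m}}]
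Every graph $G$ satisfies $\depth S/I(G)^{(k)}\geq\depth S/I(G)^{k}$ for all $k\geq1$.
\end{conj}

Our purpose is to reprove the main comparison theorem of Muta and Terai \cite[Theorem 4.9]{mt}.

\begin{thm}[see Theorem \ref{main}]
If each connected component of $G$ is unicyclic or bipartite, then
$$\depth S/I(G)^{(k)}\geq\depth S/I(G)^{k}\mbox{ for all }k\geq1.$$
\end{thm}

The proof in \cite{mt} is an induction on the graph. It constructs an Eliahou--Kervaire splitting of $I(G)^k:x$ and derives from it a reduction theorem at weakly simplicial vertices \cite[Theorem 4.7]{mt}. Disconnected graphs are then handled by the formulas of Nguyen and Vu \cite{nv} and of H\`a, Nguyen, N.V. Trung, and T.N. Trung \cite{hntt} for powers of sums.

We bypass all three steps. Take a multidegree in which $S/I(G)^{(k)}$ has its first nonzero local cohomology, and let $U$ be the non-bipartite part of its positive support. One auxiliary complex carries the nonvanishing to a lower power on $G-N[U]$, in a multidegree where K\H{o}nig's theorem identifies the two kinds of powers. One explicit monomial then carries it back to $S/I(G)^k$. All components are treated at once.

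Several ingredients have precedents. Multiplying an odd cycle by edges to obtain that monomial is the method of Chen, Morey, and Sung \cite{cms} and of Hien, Lam, and N.V. Trung \cite{hlt}. Lemma \ref{ordinary} is also a consequence of the general depth formula for ordinary powers due to Wang and Lu \cite[Theorem 1.1]{wl}; we prove it directly. The complexes in Lemma \ref{acyclic} are vertex cover analogues of the matching complexes $\mathcal D(Q,r)$ in \cite[Section 3]{wl}, and for unit weights they are total cut complexes \cite{cut}. Relative degree complexes were studied by H\`a and Minh \cite{hm}. Removing the closed neighborhood of a non-bipartite part of the support also occurs in the proofs of Minh's regularity conjecture by Chen and Hu \cite{ch} and by Chau, Roy, and Saha \cite{crs}.

Section \ref{sec3} contains the proof. In Section \ref{sec4}, which is independent of it, we shorten the arguments for the other principal results of \cite{mt}.

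\section{Preliminaries}

In this section, we fix notation and record the standard facts that we need. We abbreviate
$$d_k(G)=\depth S/I(G)^k,\qquad s_k(G)=\depth S/I(G)^{(k)}.$$
Each graph is taken with its own polynomial ring, which is $K$ if the graph has no vertices.

\subsection{Graphs and families of sets}
A {\it cover} is a vertex cover, not necessarily minimal. We write $G[U]$ for the subgraph induced on $U$, $N(U)$ for the set of vertices with a neighbor in $U$, and $N[U]=U\cup N(U)$. For $a\in\mathbb Z^V$, put $a(C)=\sum_{v\in C}a_v$, and let $\supp_+a$ and $\supp_-a$ be the sets on which $a$ is positive and negative. Restrictions of $a$ are again called $a$. The indicator vector of $T$ is ${\bf 1}_T$. We let $a[T]$ be the result of adding $1$ to the nonnegative entries of $a$ indexed by $T$.

A family $\mathcal F$ of subsets of a finite set is {\it convex} if it contains every set lying between two of its members. Such a family is a relative simplicial complex. We denote its homology over $K$ by $H_i(\mathcal F)$, {\it placing sets of size $i$ in degree $i$}. We call $\mathcal F$ {\it acyclic} if all these groups vanish; cones and the empty family are acyclic. A subfamily $\mathcal G$ that is closed downward in $\mathcal F$ gives an exact sequence
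$$H_{i+1}(\mathcal F\setminus\mathcal G)\to H_i(\mathcal G)\to H_i(\mathcal F)\to H_i(\mathcal F\setminus\mathcal G).$$
If the ground set is $X\sqcup Y$, the {\it slice} of $\mathcal F$ at $P\subset X$ is $\mathcal F_P=\{R\subset Y: P\cup R\in\mathcal F\}$.

\begin{lemma}\label{slice}
If $H_i(\mathcal F)\neq0$, then $H_{i-|P|}(\mathcal F_P)\neq0$ for some $P\subset X$.
\end{lemma}
\begin{proof}
Filter the chain complex by the size of the intersection with $X$. The successive quotients are direct sums of the chain complexes of the slices $\mathcal F_P$, shifted by $|P|$.
\end{proof}

\subsection{Local cohomology and the two kinds of powers}
Let $a\in\mathbb Z^V$ and $\supp_-a\subset F\subset V$. Let $\tau_G(a,F)$ be the least weight $a(C)$ of a cover $C$ disjoint from $F$. Let $\nu_G(a,F)$ be the greatest length of a list of edges, with repetitions allowed, in which each $v\notin F$ occurs at most $a_v$ times. Both numbers are $\infty$ if $F$ contains an edge. For $k\in\mathbb Z$, define the convex families
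\begin{align*}
\Delta_a^{k}(G)&=\{F\supset\supp_-a:\nu_G(a,F)<k\},\\
\Delta_a^{(k)}(G)&=\{F\supset\supp_-a:\tau_G(a,F)<k\}.
\end{align*}
They are empty for $k\leq0$. For $k\geq1$, they consist of the sets $F\supset\supp_-a$ for which $x^a$ stays outside $I(G)^k$, respectively $I(G)^{(k)}$, when the variables in $F$ are inverted. Takayama's formula therefore takes the following form, where $\mathfrak m=(x_v:v\in V)$.

\begin{thm}[{\cite[Theorem 1]{t}}]
For $k\geq1$, the spaces $H^i_{\mathfrak m}(S/I(G)^k)_a$ and $H_i(\Delta_a^k(G))$ have the same dimension, and so do $H^i_{\mathfrak m}(S/I(G)^{(k)})_a$ and $H_i(\Delta_a^{(k)}(G))$.
\end{thm}

Thus $d_k(G)$ is the least $i$ such that $H_i(\Delta_a^k(G))\neq0$ for some $a$, and likewise for $s_k(G)$. The next two facts are known; for the second, see \cite[Theorem 5.1]{cav}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $G[\supp_+a]$ is bipartite, then $\Delta_a^{(k)}(G)=\Delta_a^k(G)$.
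\item If $G$ has a leaf, then $d_{k+1}(G)\leq d_k(G)$ for all $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For independent $F$ we have
$$\tau_G(a,F)=a(N(F))+\tau_{G-N[F]}(a,\emptyset),$$
and the same formula holds for $\nu$. Vertices of weight zero can be deleted from $G-N[F]$. What remains is bipartite, so $\tau(a,\emptyset)=\nu(a,\emptyset)$ there by the weighted K\H{o}nig theorem \cite[Corollary 21.1a]{sch}.

(2) Let $u$ be a leaf with neighbor $v$, and let $b=a[\{u,v\}]$. A list for $a$ becomes a list for $b$ when $\{u,v\}$ is appended. A list for $b$ becomes a list for $a$ when we delete a copy of $\{u,v\}$ or, if there is none, an edge at $v$ if one occurs. Hence $\Delta_b^{k+1}(G)=\Delta_a^k(G)$.
\end{proof}

\section{Comparing the depths of ordinary and symbolic powers}\label{sec3}

In this section, we prove the main theorem after two lemmas, one for each kind of power. Call a nonempty graph $Q$ {\it odd unicyclic} if each of its components has exactly one cycle and that cycle is odd. If the cycles have lengths $2t_1+1,\ldots,2t_r+1$ and $q$ vertices lie on no cycle, we put
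$$c(Q)=t_1+\cdots+t_r+q.$$

The first lemma says that, for ordinary powers, $N[U]$ can be removed at the price of lowering the exponent by $c(G[U])$.

\begin{lemma}\label{ordinary}
Suppose that $G[U]$ is odd unicyclic, and let $G'=G-N[U]$. Then
$$d_k(G)\leq d_j(G')\mbox{ for }1\leq j\leq k-c(G[U]).$$
\end{lemma}
\begin{proof}
Put $I=I(G)$ and $i=d_j(G')$. After decreasing $j$ if necessary, we may assume that $j=1$ or $d_{j-1}(G')>i$. We first find a monomial $M$ with support $U$ such that, for $m=k-j$,
\begin{equation}\label{critical}
M\in I^m\setminus I^{m+1}\quad\mbox{and}\quad x_wM\in I^{m+1}\mbox{ for all }w\in N(\supp M).
\end{equation}
The product of the vertices on the cycles of $G[U]$ satisfies \eqref{critical} with $m=\sum t_h$, because an odd cycle minus a vertex has a perfect matching. Now multiply $M$ by $x_ux_v$, where $\{u,v\}$ is an edge of $G[U]$ and $u\in\supp M$. This preserves \eqref{critical} with $m$ raised by one. Indeed, the degree on each component of $G[U]$ stays odd, which gives the non-membership, and for $w\in N(v)$ we have $(x_wx_v)(x_uM)\in I^{m+2}$. We can reach support $U$ in $q$ steps, and then continue until $m=k-j$. At that point $N(\supp M)=N[U]$.

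Choose $a\in\mathbb Z^{V(G')}$ with $H_i(\Delta^j_a(G'))\neq0$, and write $\mathcal A=\Delta_a^j(G')$ and $\mathcal B=\Delta_a^{j-1}(G')$. Extend $a$ to $b\in\mathbb Z^V$ by the exponents of $M$ on $N[U]$. For $\supp_-a\subset F\subset V(G')$ and $\emptyset\neq P\subset N[U]$, property \eqref{critical} gives
$$\nu_G(b,F)=m+\nu_{G'}(a,F),\qquad \nu_G(b,F\cup P)\geq m+1+\nu_{G'}(a,F).$$
So $\mathcal A$ is closed downward in $\Delta_b^k(G)$, and $\mathcal A\setminus\mathcal B$ is closed upward in it. The natural map $H_i(\mathcal A)\to H_i(\mathcal A\setminus\mathcal B)$ therefore factors through $H_i(\Delta_b^k(G))$. This map is injective, since $H_i(\mathcal B)=0$. Hence $H_i(\Delta_b^k(G))\neq0$.
\end{proof}

The second lemma shows that symbolic powers must pay at least the same price. For a graph $Q$ on $U$, a vector $a\in\mathbb Z^U$, and $T\subset U$, set
$$g_a(T)=\min_{C\text{ a cover of }Q}\bigl(a(C)+|T\setminus C|\bigr),\qquad \Gamma_a^\ell(Q)=\{T\subset U: g_a(T)<\ell\}.$$

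\begin{lemma}\label{acyclic}
If $Q$ is odd unicyclic and $\ell\leq c(Q)$, then $\Gamma_a^\ell(Q)$ is acyclic for every $a\in\mathbb Z^U$.
\end{lemma}
\begin{proof}
Call $a(C)+|T\setminus C|$ the cost of $C$. If $a_u\leq0$ for some $u$, then adding $u$ to $C$ does not raise the cost, so the complex is empty or a cone with apex $u$. Assume that all entries of $a$ are positive, and use induction on $q$. If $q=0$, every cover has more than $c(Q)$ vertices, and the complex is empty.

If $q>0$, take a leaf $y$ with neighbor $u$. Removing $y$ from a cover that contains $u$ does not raise the cost. So we need only the covers $C$ containing exactly one of $y,u$, and these correspond bijectively to the covers $C'=C\setminus\{y\}$ of $Q-y$. Write $T'=T\setminus\{y\}$ and $\varepsilon=|T\cap\{y\}|$. The vertex $y$ contributes $\varepsilon$ to the cost if $u\in C'$, and $a_y$ otherwise. Thus the cost of $C$ is
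$$a_y+b^\varepsilon(C')+|T'\setminus C'|,\quad\mbox{where }b^\varepsilon=a+(\varepsilon-a_y){\bf 1}_{\{u\}}.$$
The slices at $\emptyset$ and $\{y\}$ are therefore $\Gamma_{b^\varepsilon}^{\ell-a_y}(Q-y)$ for $\varepsilon=0,1$. Since $\ell-a_y\leq c(Q)-1=c(Q-y)$, both are acyclic, and Lemma \ref{slice} applies.
\end{proof}

We can now prove the comparison theorem.

\begin{thm}\label{main}
If each connected component of $G$ is unicyclic or bipartite, then $s_k(G)\geq d_k(G)$ for all $k\geq1$.
\end{thm}
\begin{proof}
We use induction on $k$, with $G$ fixed. Put $i=s_k(G)$ and choose $a$ with $H_i(\Delta_a^{(k)}(G))\neq0$. Let $U$ be the set of vertices in the non-bipartite components of $G[\supp_+a]$. If $U=\emptyset$, we are done by Lemma \ref{basic} (1). Otherwise $G[U]$ is odd unicyclic. Put $c=c(G[U])$ and $G'=G-N[U]$. It suffices to prove that
\begin{equation}\label{goal}
H_p(\Delta_a^{(j)}(G'))\neq0\quad\mbox{for some }p\leq i\mbox{ and }j\leq k-c.
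\end{equation}
Indeed, \eqref{goal} forces $j\geq1$. The positive support of $a$ in $G'$ induces a bipartite graph, so $d_j(G')\leq i$ by Lemma \ref{basic} (1). Lemma \ref{ordinary} then gives $d_k(G)\leq i$.

\smallskip
{\bf Case 1.} Suppose that $G$ has no leaf. Then $G[U]$ is a disjoint union of odd cycles and $G=G[U]\sqcup G'$. The slice of $\Delta_a^{(k)}(G)$ at $P\subset U$ is empty or equals $\Delta_a^{(j)}(G')$ with $j=k-\tau_{G[U]}(a,P)<k-c$. Lemma \ref{slice} gives \eqref{goal}.

\smallskip
{\bf Case 2.} Suppose that $G$ has a leaf. If $s_j(G)\leq i$ for some $1\leq j<k$, then $d_k(G)\leq d_j(G)\leq s_j(G)\leq i$ by Lemma \ref{basic} (2) and induction. So we may assume that
\begin{equation}\label{lower}
H_p(\Delta_b^{(j)}(G))=0\quad\mbox{for all }b,\mbox{ all }p\leq i,\mbox{ and all }j<k.
\end{equation}
Let $\Sigma$ consist of the pairs $(F,T)$ with $\supp_-a\subset F\subset V$ and $T\subset U$ such that
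$$a(C)+|T\setminus C|<k\quad\mbox{for some cover $C$ of $G$ disjoint from $F$.}$$
We regard $\Sigma$ as a convex family on the disjoint union of $V$ and a copy of $U$, and slice it in both directions.

First fix $T$. Since $a(C)+|T\setminus C|=(a-{\bf 1}_T)(C)+|T|$ and $a$ is positive on $U$, the slice at $T$ is $\Delta^{(k-|T|)}_{a-{\bf 1}_T}(G)$. The pairs with $T=\emptyset$ form the subcomplex $\Delta_a^{(k)}(G)$. By \eqref{lower} and Lemma \ref{slice}, the remaining pairs have no homology in degree $i+1$. Hence $H_i(\Delta_a^{(k)}(G))$ embeds in $H_i(\Sigma)$, and $H_i(\Sigma)\neq0$.

Next fix $F\supset\supp_-a$. If $F$ meets $N[U]$, then some $u\in U$ has a neighbor in $F$ and so belongs to every cover disjoint from $F$. The slice at $F$ is then empty or a cone with apex $u$. If $F\subset V(G')$, then the vertices of $N[U]\setminus U$ have weight zero and may be added to $C$. Therefore
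$$(F,T)\in\Sigma\iff g_a(T)+\tau_{G'}(a,F)<k,$$
where $g_a$ is computed in $G[U]$. By Lemma \ref{acyclic}, this slice is acyclic unless $\tau_{G'}(a,F)<k-c$.

Consider the subcomplex
$$\Sigma'=\{(F,T)\in\Sigma: F\subset V(G'),\ \tau_{G'}(a,F)<k-c\}.$$
We have shown that every slice of $\Sigma\setminus\Sigma'$ at a set $F$ is acyclic. So $H_i(\Sigma')\cong H_i(\Sigma)\neq0$, and in particular $\supp_-a\subset V(G')$. The slice of $\Sigma'$ at $T$ is $\Delta_a^{(j)}(G')$ with $j=k-\max\{c,g_a(T)\}$. Lemma \ref{slice} now gives \eqref{goal}.
\end{proof}

\section{The non-increasing property and the stable value}\label{sec4}

In this section, we revisit the other principal results of \cite{mt}. The constructions are those of Muta and Terai, and only the verifications are shortened.

If every minimal cover meets $A\subset V$ in exactly $t$ vertices, then $\Delta_{a[A]}^{(k+t)}(G)=\Delta_a^{(k)}(G)$. Hence $s_{k+t}(G)\leq s_k(G)$, which is \cite[Theorem 3.1]{mt}. The next statement is \cite[Theorem 3.11]{mt} without its sign conditions.

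\begin{prop}\label{nonvan}
Let $\{u,v\}$ be an edge such that $W=N(u)\setminus\{v\}$ is a clique, and suppose that $a_w\leq a_u$ for all $w\in W$. If $H^i_{\mathfrak m}(S/I(G)^{(k)})_a\neq0$, then $H^i_{\mathfrak m}(S/I(G)^{(k+1)})\neq0$.
\end{prop}
\begin{proof}
Let $\Delta=\Delta_a^{(k)}(G)$ and $\Delta'=\Delta_{a[\{u,v\}]}^{(k+1)}(G)$, and let $\Delta_0$ consist of the members of $\Delta$ disjoint from $W$. Every cover meets $\{u,v\}$, so $\Delta'\subset\Delta$. A cover $C$ misses at most one vertex of $W$. So if $C$ contains $u$ and $v$ and avoids $F\in\Delta_0$, it can be replaced by $(C\setminus\{u\})\cup W$ without raising its weight. Thus $\Delta_0\subset\Delta'$.

If $H_i(\Delta')\neq0$, we are done. Otherwise $H_i(\Delta_0)\to H_i(\Delta)$ is zero, so $H_i(\Delta\setminus\Delta_0)\neq0$. As $W$ is a clique, the chain complex of $\Delta\setminus\Delta_0$ is the direct sum over $w\in W$ of those of $\{F\in\Delta:w\in F\}$. Every cover avoiding $w$ contains $u$. So this last family is $\Delta^{(k+1)}_{b[\{u\}]}(G)$, where $b$ is $a$ with its entry at $w$ changed to $-1$.
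\end{proof}

\begin{cor}[{\cite[Corollaries 3.12 and 3.13]{mt}}]
Suppose that $G$ has a clique $L$ with $|L|\geq2$, each vertex of which has at most one neighbor outside $L$. Then $s_{k+1}(G)\leq s_k(G)$ for all $k\geq1$.
\end{cor}
\begin{proof}
Given $a$, take $u\in L$ with $a_u$ largest. Let $v$ be its neighbor outside $L$ if it has one, and any other vertex of $L$ if not. Apply Proposition \ref{nonvan}.
\end{proof}

Finally, consider a maximal induced bipartite subgraph of $G$. Add the number of its components containing an edge to the least number of vertices of $G$ whose neighborhoods cover its isolated vertices. Let $\bc'(G)$ be the minimum of these sums. Minh, T.N. Trung, and Vu \cite[Conjecture 1.4]{mtv} predicted that $\lim_k s_k(G)=\bc'(G)$.

\begin{thm}[{\cite[Theorem 3.17]{mt}}]
If $p\geq2$ and $G$ is obtained from $K_{p,p,p}$ by attaching a leaf to each vertex, then $\lim_k s_k(G)\leq2<p+1=\bc'(G)$.
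\end{thm}
\begin{proof}
Let $X_1,X_2,X_3$ be the parts, let $Y_h$ be the set of leaves attached to $X_h$, and put $Y=Y_1\cup Y_2\cup Y_3$. The maximal induced bipartite subgraphs are the $G-X_h$. Each has one component containing an edge, and $p$ isolated vertices, no two with a common neighbor in $G$. Hence $\bc'(G)=p+1$.

For $a={\bf 1}_{V\setminus Y}$, the facets of $\Delta_a^{(2p+1)}(G)$ are the three sets $X_h\cup(Y\setminus Y_h)$. They meet in pairs and have no common vertex, so by the nerve theorem the complex is homotopy equivalent to a circle. Thus $s_{2p+1}(G)\leq2$. Every minimal cover meets a pendant edge exactly once, so $s_k(G)$ is non-increasing in $k$.
\end{proof}

\end{document}
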